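\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\ro}[1]{\mathtt{#1}}
\newcommand{\rp}{\ro{p}}
\newcommand{\rqq}{\ro{q}}
\newcommand{\rr}{\ro{r}}
\newcommand{\rs}{\ro{s}}
\newcommand{\rc}{\ro{c}}
\newcommand{\msg}[3]{#1{\to}#2{:}#3}
\newcommand{\snd}[3]{#1\triangleright#2!#3}
\newcommand{\rcv}[3]{#2\triangleleft#1?#3}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\Fin}{\operatorname{Fin}}
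\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Rfin}{R_{\mathrm{fin}}}
\newcommand{\NF}{\mathit{NF}}

\title{Asynchronous Implementability of Unambiguous Global Types\\ is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A global type describes a message-passing protocol as a whole. It is implementable if deadlock-free finite-state machines, one per role and connected by FIFO channels, produce exactly its executions. Stutz placed this problem in EXPSPACE for global types that can always terminate and in which a single sender controls each choice. That case is now known to be coNP-complete, while unrestricted choice is undecidable. We drop all syntactic restrictions on choice and only ask that no terminating execution is specified twice. For such unambiguous global types, provided they can always terminate, implementability is PSPACE-complete. They express every implementable global type that can always terminate, and our algorithm checks unambiguity along the way. The result is sharp: the problem is undecidable if an execution may be specified twice, already for four roles, and also if the termination assumption is removed. If any two branches of a choice start with distinct interactions that share a role, we lower the known bound from EXPSPACE to coNP, which is optimal, and need no termination assumption.
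\end{abstract}

\section{Introduction}

Multiparty session types (MSTs)~\cite{HYC08} let a designer write a protocol once, as a global type, and derive the behaviour of each role from it. Most of the theory assumes that one role takes each decision. Protocols with races do not have this shape.

Consider two clients $\ro a$ and $\ro b$ with their own servers $\ro{s_a}$ and $\ro{s_b}$. A client may \emph{book} a slot, whereupon its server tells the other client that the slot is \emph{taken}. A client that hears this first does not book. If both book at once, both are told about the clash:
\[
\GG_{\mathrm{book}} := +\begin{cases}
\msg{\ro a}{\ro{s_a}}{\mathit{book}}.\ +\begin{cases}
 \msg{\ro{s_a}}{\ro b}{\mathit{taken}}.\,0\\
 \msg{\ro b}{\ro{s_b}}{\mathit{book}}.\,\msg{\ro{s_a}}{\ro b}{\mathit{taken}}.\,\msg{\ro{s_b}}{\ro a}{\mathit{taken}}.\,0
\end{cases}\\
\msg{\ro b}{\ro{s_b}}{\mathit{book}}.\,\msg{\ro{s_b}}{\ro a}{\mathit{taken}}.\,0
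\end{cases}
\]
The informal description is already a distributed implementation. Yet the two outer branches begin with interactions that have no role in common. No rewriting avoids this, since each of the two short executions has only one ordering.

\paragraph{The Implementability Problem and Restrictions on Choice.}
Stutz~\cite{Stutz23} gave an EXPSPACE procedure for implementability of global types with \emph{sender-driven} choice that are \emph{$0$-reachable}, i.e., can always terminate. Li, Stutz, Wies and Zufferey removed the second assumption and improved the bound to PSPACE~\cite{LSWZ23} and then to coNP, which is tight~\cite{LSWZ25}. Li and Wies~\cite{LW25} later corrected the semantics of infinite executions. Di Giusto, Lozes and Urso~\cite{DLU25} obtained an EXPSPACE bound when the branches of a choice pairwise share a role, which we call \emph{overlapping} choice. With no restriction on choice the problem is undecidable~\cite{SD25}. None of these classes with restricted choice contains $\GG_{\mathrm{book}}$.

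\paragraph{Ambiguity instead of Choice.}
What $\GG_{\mathrm{book}}$ does have in common with sender-driven global types is that it lists each execution once. Li and Stutz~\cite{LS26} call such protocols \emph{unambiguous} and decide their \emph{synchronous} implementability in EXPTIME. We determine the exact complexity in the asynchronous setting. The proof has two independent parts. First, the effect of unbounded channels can be detected from the first event of each role after a synchronous execution. Second, the remaining synchronous question becomes an identity test for a polynomial of exponential degree, which we carry out in polynomial space.

\paragraph{Contributions and Outline.}
Section~\ref{sec:mst} fixes the framework, including the original \emph{run semantics} of infinite executions and the corrected \emph{limit semantics}. Section~\ref{sec:async} deals with asynchrony, and Section~\ref{sec:related} discusses related work. Table~\ref{tab} summarises the results.
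\begin{itemize}
\item Implementability of unambiguous $0$-reachable global types is PSPACE-complete. The algorithm accepts any $0$-reachable input and decides whether it is unambiguous and implementable (Section~\ref{sec:pspace}).
\item With overlapping choice, the problem is coNP-complete under both semantics and without $0$-reachability (Section~\ref{sec:conp}).
\item Each hypothesis of the first result is necessary: allowing ambiguity two, dropping $0$-reachability, or switching to the run semantics makes the problem undecidable (Section~\ref{sec:undec}).
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Global types & Previously & Limit semantics & Run semantics\\
\midrule
sender-driven choice & coNP-complete \cite{LSWZ25,LW25} & coNP-complete & coNP-complete\\
overlapping choice & EXPSPACE \cite{DLU25} & coNP-complete & coNP-complete\\
mixed choice, three roles & EXPSPACE \cite{DLU25} & in P & in P\\
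unambiguous, $0$-reachable & synchronous case \cite{LS26} & PSPACE-complete & undecidable\\
unambiguous & & undecidable & undecidable\\
$2$-ambiguous, $0$-reachable & & undecidable & undecidable\\
\bottomrule
\end{tabular}
\caption{Asynchronous implementability. The last two columns are proved in this paper.}
\label{tab}
\end{table}

\section{Multiparty Session Types}\label{sec:mst}

We follow~\cite{Stutz23}, except that we allow arbitrary choice and phrase the semantics in terms of what each role sees.

\paragraph{Words and Views.}
An \emph{interaction} $\msg{\rp}{\rqq}{m}$, with roles $\rp\neq\rqq$, consists of the \emph{send event} $\snd{\rp}{\rqq}{m}$ of $\rp$ and the \emph{receive event} $\rcv{\rp}{\rqq}{m}$ of $\rqq$. Either event determines the interaction. The morphism $\spl$ replaces an interaction by its send followed by its receive. The \emph{view} $w|_\rp$ of a word of events is the subsequence of events of $\rp$. For a word $x$ of interactions we put $x|_\rp:=\spl(x)|_\rp$. For finite or infinite words of either kind, we write
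\[
u\sqsubseteq v \ \text{ if } u|_\rp \text{ is a prefix of } v|_\rp \text{ for all }\rp,
\qquad
u\equiv v \ \text{ if } u|_\rp=v|_\rp \text{ for all }\rp .
\]
If $u\sqsubseteq v$, we identify the events of $u$ with the corresponding events of $v$.

A word of events is \emph{FIFO} if, in every prefix and for every channel $(\rp,\rqq)$, the received messages form a prefix of the sent ones. A finite FIFO word is \emph{complete} if all its messages are received. On finite FIFO words, $\equiv$ and $\sqsubseteq$ are the indistinguishability relation and its prefix order from~\cite{MMSZ21,Stutz23}.

\begin{lemma}\label{lem:cancel}
Let $w$ be a complete FIFO word and $z$ a finite word of interactions with $w\sqsubseteq z$. Every letter of $z$ has both or none of its events in $w$. If $z^\circ$ and $y$ are the subsequences of letters of the first and second kind, then $w\equiv z^\circ$ and $z\equiv z^\circ y$.
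\end{lemma}
\begin{proof}
On each channel, $w$ contains the first $j$ sends and the first $j$ receives of $z$, for some $j$. In each view of $z$, the events of $w$ precede all others.
\end{proof}

\subsection*{Global Types -- Syntax}

\begin{definition}[Global types]
Global types are the closed terms with guarded recursion given by
\[
G ::= 0 \;\mid\; \textstyle\sum_{i\in I}\msg{\rp_i}{\rqq_i}{m_i}.G_i \;\mid\; \mu t.G \;\mid\; t ,
\]
where $I$ is finite and non-empty. A global type has \emph{mixed choice} if the leading interactions of each sum are pairwise distinct. Its choice is moreover \emph{overlapping} if any two of them share a role, \emph{sender-driven} if they all have the same sender, and \emph{directed} if they all have the same sender and the same receiver.
\end{definition}

We write $\Gamma$ for the set of interactions in $\GG$ and $k$ for the number of its roles. The \emph{automaton of $\GG$} has the occurrences of sums and of $0$ as states. It has one transition for each summand, with binders and variables resolved, and the occurrences of $0$ are final. Thus the final states are exactly those without successor. Conversely, every finite automaton with this property unfolds into a global type with the same runs: expand it along simple paths and close cycles with recursion variables.

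Let $\Path(\GG)$, $\Fin(\GG)$ and $\Inf(\GG)$ be the labels of the finite, the accepting and the infinite runs from the initial state. Accepting and infinite runs are called \emph{maximal}. We say that $\GG$ is \emph{$0$-reachable} if every state can reach a final one.

\begin{definition}[Ambiguity]
A global type $\GG$ is \emph{$d$-ambiguous} if every $\equiv$-class contains at most $d$ words of $\Fin(\GG)$. It is \emph{unambiguous} if it is $1$-ambiguous.
\end{definition}

Global types with overlapping choice are unambiguous (Lemma~\ref{lem:det}). So are all global types with at most three roles, because any two interactions then share a role and $\equiv$ is equality on $\Gamma^*$. So is $\GG_{\mathrm{book}}$.

\subsection*{Global Types -- Semantics}

A finite FIFO word $w$ is \emph{covered} if $w\sqsubseteq x$ for some $x\in\Path(\GG)$.

\begin{definition}[Semantics]
The finite words of $\lang(\GG)$ are the FIFO words $w$ with $w\equiv x$ for some $x\in\Fin(\GG)$. An infinite FIFO word $w$ belongs to $\lang(\GG)$
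\begin{itemize}
\item under the \emph{run semantics} if $w\sqsubseteq x$ for some $x\in\Inf(\GG)$;
\item under the \emph{limit semantics} if all its finite prefixes are covered.
\end{itemize}
We use the limit semantics unless stated otherwise.
\end{definition}

\subsection*{The Implementability Problem for Global Types}

A \emph{communicating state machine} (CSM) has one finite automaton without $\varepsilon$-cycles for each role, over the events of that role, and one unbounded FIFO channel for each ordered pair of roles. Its \emph{traces} are the finite and infinite FIFO words whose views can be read by the respective automata. A configuration is \emph{final} if all local states are final and all channels are empty. A finite trace is \emph{accepted} if it can lead to a final configuration. The language of the CSM consists of the accepted and the infinite traces. A \emph{deadlock} is a reachable non-final configuration without successor.

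\begin{definition}[Implementability]
A global type $\GG$ is \emph{implementable} if some CSM without deadlock has the language $\lang(\GG)$.
\end{definition}

The \emph{canonical CSM} $\CC$ is built as follows~\cite{AEY03,Stutz23}. For each role $\rp$, replace every label $a$ in the automaton of $\GG$ by $a|_\rp$ and determinise, keeping only non-empty sets of states. The resulting automaton $\CC_\rp$ reads exactly the words $x|_\rp$ with $x\in\Path(\GG)$ and accepts those with $x\in\Fin(\GG)$. The following lemma is the usual argument that $\CC$ is the only candidate one has to try. Appendix~\ref{app:canon} proves it for both semantics.

\begin{lemma}[Canonical candidate]\label{lem:canon}
Consider these conditions.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item Every finite trace of $\CC$ is covered.
\item Every accepted trace $w$ of $\CC$ satisfies $w\equiv x$ for some $x\in\Fin(\GG)$.
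\item Every infinite trace $w$ of $\CC$ satisfies $w\sqsubseteq x$ for some $x\in\Inf(\GG)$.
\end{enumerate}
Then $\GG$ is implementable under the limit semantics iff \textup{(C1)} and \textup{(C2)} hold, and under the run semantics iff all three hold. In either case, $\CC$ implements $\GG$.
\end{lemma}

\begin{example}[The two semantics differ]\label{ex:sem}
The global type $\mu t.(\msg{\rp}{\rqq}{a}.t+\msg{\rp}{\rqq}{b}.\,\msg{\rr}{\rs}{m}.0)$ is $0$-reachable, has directed choice, and satisfies (C1) and (C2). It violates (C3), since $\rr$ can send $m$ while $\rp$ sends $a$ forever. The run semantics is the one defined in~\cite{Stutz23}, so the step from finite to infinite executions in that paper is valid only for the limit semantics. The flaw in the run semantics was uncovered by Li and Wies~\cite{LW25}, and the limit semantics follows their revision.
\end{example}

\section{From Asynchronous to Synchronous Executions}\label{sec:async}

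In this section, we show how to test whether the traces of $\CC$ stay within a given set of synchronous executions. We assume neither unambiguity nor $0$-reachability. Let
\[
R:=\{x\in\Gamma^*\mid \spl(x)\text{ is a trace of }\CC\},\qquad
\Rfin:=\{x\in\Gamma^*\mid \spl(x)\text{ is accepted by }\CC\}.
\]
Both sets are closed under $\equiv$, and $\Path(\GG)\subseteq R$ and $\Fin(\GG)\subseteq\Rfin$. The synchronous product $D$ of the automata $\CC_\rp$ is a deterministic automaton that reads $R$ and accepts $\Rfin$. Its states have polynomial size and its transitions are computable in polynomial time.

Throughout the section, $K$ is either $R$ or $\Path(\GG)$.

\begin{definition}[Continuations and steps]
A \emph{continuation} of $x\in K$ is a word $w$ such that $\spl(x)\,w$ is a trace of $\CC$. In particular, $w$ is FIFO. It is \emph{$K$-covered} if $w\sqsubseteq y$ for some $y$ with $xy\in K$. We say that $\CC$ \emph{follows} $K$ if every finite continuation of every $x\in K$ is $K$-covered.

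A role is \emph{active} in $w$ if its view of $w$ is non-empty. A \emph{step} for $w$ is a word $y=y'a$ with $a\in\Gamma$ and $xy\in K$ such that
\begin{itemize}
\item no active role occurs in $y'$, and some active role occurs in $a$;
\item for each active role $\rp$ of $a$, the event $a|_\rp$ is the first event of $w|_\rp$.
\end{itemize}
The \emph{residual} $w/y$ is obtained from $w$ by deleting these first events.
\end{definition}

Whether $y$ is a step depends on $w$ only through the first event of each role.

\begin{lemma}\label{lem:step}
Let $w$ be a non-empty continuation of $x\in K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w$ is $K$-covered, then it has a step.
\item If $y$ is a step for $w$, then $w/y$ is a continuation of $xy$, and $w|_\rp=y|_\rp\cdot(w/y)|_\rp$ for every role $\rp$ active in $w$. In particular, $w/y\sqsubseteq z$ implies $w\sqsubseteq yz$.
\end{enumerate}
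\end{lemma}
\begin{proof}
For (a), cut a covering word after its first letter that involves an active role.

For (b), let $y$ end with $a=\msg{\rp}{\rqq}{m}$. The sender $\rp$ is active. Otherwise $\rqq$ would be active and would begin by receiving from a role that sends nothing in $w$. So the first send on the channel $(\rp,\rqq)$ is deleted. If $\rqq$ is active, the first receive on this channel is deleted as well. If not, $w$ has no receive on it. In both cases $w/y$ is FIFO.

The equation for active roles holds by the definition of a step. It shows that these roles have the same view of $\spl(xy)(w/y)$ as of $\spl(x)w$. The view of any other role is its view of $xy\in R$. Hence all views can be read by $\CC$.
\end{proof}

\begin{lemma}[Witnesses]\label{lem:witness}
$\CC$ does not follow $K$ iff there are $x\in K$, a finite $K$-covered continuation $w$ of $x$, and an event $e$ such that $we$ is a continuation of $x$ without a step.
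\end{lemma}
\begin{proof}
A non-empty continuation without a step is not $K$-covered, by Lemma~\ref{lem:step}(a). Conversely, among all $x\in K$ and all their continuations that are not $K$-covered, choose a shortest continuation. It is non-empty, so it has the form $we$, and $w$ is $K$-covered by minimality. If $we$ had a step $y$, then $we/y$ would be a shorter continuation of $xy$ and hence $K$-covered. By Lemma~\ref{lem:step}(b), so would be $we$.
\end{proof}

A covered word can be generated along the word that covers it, without storing the channels. This makes witnesses easy to find.

\begin{proposition}\label{prop:follow}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Whether $\CC$ follows $R$ can be decided in PSPACE.
\item For mixed choice, whether $\CC$ follows $\Path(\GG)$ can be decided in coNP, and in polynomial time for each fixed number of roles.
\end{enumerate}
\end{proposition}
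\begin{proof}
In both cases a deterministic automaton reads $K$, namely $D$ or the automaton of $\GG$. We search for a witness nondeterministically. Guess $e$ and let $\rr$ be its role. Let $N_\rr$ be the nondeterministic automaton from which $\CC_\rr$ was built.

First guess $x$ letter by letter, advancing the automaton for $K$ and one state of $N_\rr$. Remember the state $s$ that the former has reached.

Then guess $y$ with $xy\in K$ letter by letter, together with a set $Z$ of \emph{stopped} roles. This set starts empty and may grow before each letter. Of each letter we keep the events of the roles outside $Z$, and we abort if a receive is kept without its send. The kept events form a FIFO word $w\sqsubseteq y$, because on each channel the kept sends and the kept receives are both initial segments. Up to $\equiv$, every FIFO word $w\sqsubseteq y$ arises in this way. We advance $N_\rr$ on the kept events of $\rr$, and we record
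\begin{itemize}
\item the first kept event of every role, and
\item if $e$ is a receive, the first message on its channel whose send is kept but whose receive is not.
\end{itemize}
The word $we$ is a continuation of $x$ iff $\CC_\rr$ can read $x|_\rr\,w|_\rr\,e$ and, if $e$ is a receive, the recorded message exists and is the message of $e$. We check the first condition by letting $N_\rr$ read $e$. The other views need no check, since they are prefixes of views of $xy\in R$. Finally, we check that $we$ has no step. As the first events of $we$ are known, this is a non-reachability question from $s$ in the automaton for $K$.

All stored data have polynomial size, so (a) follows from Savitch's theorem. In (b), the final check takes polynomial time. The set $Z$ and the recorded data change at most $2k+1$ times. Between two changes, the search walks through a graph on pairs of states of $\GG$, from which cycles can be removed. So there is a witness of polynomial length if there is any. For fixed $k$, the whole search space has polynomial size.
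\end{proof}

\section{Implementability for Unambiguous Global Types is PSPACE-complete}\label{sec:pspace}

We first split implementability into three conditions. Only the last one is affected by ambiguity.

\begin{lemma}\label{lem:three}
A $0$-reachable global type $\GG$ is implementable iff
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item $\CC$ follows $R$,
\item every word of $R$ is a prefix of a word of $\Rfin$, and
\item every word of $\Rfin$ is $\equiv$-equivalent to a word of $\Fin(\GG)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (C1) and (C2). Then (S3) is a special case of (C2). Let $w$ be a finite continuation of $x\in R$. By (C1) and $0$-reachability, $\spl(x)w\sqsubseteq z$ for some $z\in\Fin(\GG)$. Lemma~\ref{lem:cancel}, applied to $\spl(x)$, gives $y$ with $z\equiv xy$. Hence $xy\in\Rfin$ and $w\sqsubseteq y$, which proves (S1) and (S2).

Now assume (S1)--(S3), and let $w$ be a finite trace of $\CC$. By (S1), $w\sqsubseteq y$ for some $y\in R$. By (S2) and (S3), $y\sqsubseteq z$ for some $z\in\Fin(\GG)$. This is (C1). If $w$ is accepted, it is complete, so $w\equiv y^\circ$ for some $y^\circ\in\Gamma^*$ by Lemma~\ref{lem:cancel}. Then $y^\circ\in\Rfin$, and (S3) yields (C2).
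\end{proof}

To check (S3), we count representatives, as Li and Stutz do in the synchronous setting~\cite{LS26}. Fix a total order on $\Gamma$ and let $\NF$ be the set of lexicographically least words of the $\equiv$-classes of $\Gamma^*$. We use two standard facts about Mazurkiewicz traces~\cite{DR95}. On $\Gamma^*$, the relation $\equiv$ is generated by swapping adjacent interactions with no common role. A word is in $\NF$ iff it has no factor $bua$ with letters $a<b$ such that $a$ shares no role with any letter of $bu$. Hence $\NF$ is accepted by a deterministic automaton whose state is the set of letters that may not come next.

The automata to be compared have exponentially many states, and a word that separates them may be exponentially long. The next lemma shows that polynomial space is nevertheless enough.

\begin{lemma}[Comparing multiplicities]\label{lem:mult}
Let $\mathcal A$ and $\mathcal B$ be deterministic automata over $\Gamma$ whose states are bit strings of length $n$, and whose initial states, transitions and final states can be computed in space polynomial in $n+|\Gamma|$. One can decide in space polynomial in $n+|\Gamma|$ whether every $\equiv$-class contains as many words accepted by $\mathcal A$ as by $\mathcal B$.
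\end{lemma}

The proof is in Appendix~\ref{app:mult}. It writes the difference of the two counts as a polynomial with one variable for each role, position and event. The variables are then replaced, one role at a time, by monomials in polynomially many new variables, in a way that keeps a non-zero polynomial non-zero.

\begin{theorem}\label{thm:main}
Given a $0$-reachable global type with arbitrary choice, one can decide in PSPACE whether it is both unambiguous and implementable. Implementability of unambiguous $0$-reachable global types is PSPACE-complete. It is PSPACE-hard already for mixed choice and four roles, and for arbitrary choice and three roles.
\end{theorem}
\begin{proof}
We check (S1) by Proposition~\ref{prop:follow}(a). Condition (S2) says that every reachable state of $D$ can reach a final state, which is in PSPACE as well.

Let $\mathcal A$ be the subset automaton for $\Fin(\GG)$, and let $\mathcal B$ be the product of $D$ with the automaton for $\NF$. Then $\mathcal B$ accepts exactly one word of each class contained in $\Rfin$, and no other word. Since $\Fin(\GG)\subseteq\Rfin$, the two automata accept equally many words of every class iff $\GG$ is unambiguous and satisfies (S3). Lemma~\ref{lem:mult} decides this, and Lemma~\ref{lem:three} completes the upper bound. The lower bounds are proved in Appendix~\ref{app:pspace}.
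\end{proof}

A positive answer is therefore correct for every $0$-reachable input, and $\CC$ is then an implementation. Moreover, a designer loses no protocol by writing unambiguous global types.

\begin{proposition}\label{prop:complete}
Every implementable $0$-reachable global type has the same language as an unambiguous $0$-reachable global type.
\end{proposition}
\begin{proof}
If $\varepsilon\in\Fin(\GG)$, then $\Fin(\GG)=\{\varepsilon\}$ and there is nothing to show. Otherwise, take the automaton $\mathcal B$ above. Duplicate every transition into a final state, redirect the copy to a new state, and make this the only final state. Remove the states that cannot reach it and unfold the result into a global type $\GG'$. Then $\Fin(\GG')=\Rfin\cap\NF$, which by (S3) meets the same classes as $\Fin(\GG)$. These classes determine the language of a $0$-reachable global type.
\end{proof}

\section{Implementability with Overlapping Choice is coNP-complete}\label{sec:conp}

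With overlapping choice, the views of an execution determine its path. This makes counting unnecessary and lets us treat non-terminating protocols. In this section, $\GG$ has overlapping choice and need not be $0$-reachable.

\begin{lemma}\label{lem:det}
If $x,z\in\Path(\GG)\cup\Inf(\GG)$ and $x\sqsubseteq z$, then $x$ is a prefix of $z$.
\end{lemma}
\begin{proof}
The word $z$ is not a proper prefix of $x$, as some view of $x$ would then be too long. If $x$ and $z$ differed at some position, their first differing letters would leave the same state. They would share a role, and its two views would be incomparable.
\end{proof}

\begin{lemma}\label{lem:overlap}
$\GG$ is implementable under the limit semantics iff $\CC$ follows $\Path(\GG)$.
\end{lemma}
\begin{proof}
If $\CC$ follows $\Path(\GG)$, then (C1) is the case $x=\varepsilon$. Conversely, if $x,z\in\Path(\GG)$ and $\spl(x)w\sqsubseteq z$, then $z=xy$ by Lemma~\ref{lem:det}, and $w\sqsubseteq y$. So it remains to show that (C1) implies (C2).

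Let $w$ be accepted by $\CC$, and suppose that it is not equivalent to a word of $\Fin(\GG)$. By (C1), $w\sqsubseteq z$ for some $z\in\Path(\GG)$. We may assume $w\not\equiv z$, since otherwise $z\notin\Fin(\GG)$ and we can extend $z$ by a letter. Write $z=xaz'$, where $a$ is the first letter whose events are not in $w$ (Lemma~\ref{lem:cancel}). Let $\rp$ be the sender of $a$. Then $w|_\rp=x|_\rp$. As $\CC_\rp$ accepts this view, it equals $x'|_\rp$ for some $x'\in\Fin(\GG)$. Therefore $\spl(x')\cdot a|_\rp$ is a trace of $\CC$. By (C1) and Lemma~\ref{lem:det}, it is covered by a proper extension of $x'$ in $\Path(\GG)$. But $x'$ leads to a state without successor.
\end{proof}

For the run semantics, the phenomenon of Example~\ref{ex:sem} turns out to be the only further obstacle. We say that $\GG$ \emph{starves a sender} if there are $x\in\Inf(\GG)$, a role $\rp$ and a send event $e$ of $\rp$ such that $x|_\rp$ is finite and $\CC_\rp$ can read $x|_\rp\,e$.

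\begin{lemma}\label{lem:starve}
If $\CC$ follows $\Path(\GG)$, then \textup{(C3)} holds iff $\GG$ does not starve a sender.
\end{lemma}
\begin{proof}
Suppose that $x,\rp,e$ witness starvation. Inserting $e$ into $\spl(x)$ after all events of $\rp$ gives an infinite trace $w$ of $\CC$. If $w\sqsubseteq z\in\Inf(\GG)$, then $x\sqsubseteq z$, so $z=x$ by Lemma~\ref{lem:det}. This is impossible because $w|_\rp$ is longer than $x|_\rp$.

Conversely, let $w_0$ be an infinite trace. Every infinite continuation has a step: some finite prefix has the same first events, and Lemma~\ref{lem:step}(a) applies to it. So we obtain steps $y_1,y_2,\dots$ and residuals $w_n=w_{n-1}/y_n$, with $x=y_1y_2\cdots\in\Inf(\GG)$. If every event of $w_0$ is deleted at some point, Lemma~\ref{lem:step}(b) gives $w_0\sqsubseteq x$.

Otherwise, let $e$ be the first event that is never deleted, and let $\rp$ be its role. For all large $n$, it is the first event of the FIFO word $w_n$, so it is a send. The role $\rp$ occurs in no later step, since such a step would delete $e$. Hence $x|_\rp$ is finite, and $x|_\rp\,e$ is a prefix of $w_0|_\rp$. So $\GG$ starves a sender.
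\end{proof}

\begin{theorem}\label{thm:conp}
Under both semantics, implementability of global types with overlapping choice is coNP-complete. It is in P for each fixed number of roles, and coNP-hard already for $0$-reachable global types with directed choice.
\end{theorem}
\begin{proof}
Starvation can be checked in polynomial time. For each role $\rp$, compute the pairs of states $(s,s')$ that are reached by two paths with the same view of $\rp$. Then test whether, for some pair, $s$ starts an infinite path without $\rp$ and $s'$ has a transition with sender $\rp$. The upper bounds now follow from Lemmas~\ref{lem:canon}, \ref{lem:overlap} and~\ref{lem:starve} and Proposition~\ref{prop:follow}(b). For the lower bound, Appendix~\ref{app:conp} adapts the reduction of Li et al.~\cite{LSWZ25} so that it applies to both semantics.
\end{proof}

\section{Implementability beyond These Classes is Undecidable}\label{sec:undec}

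One would like Theorem~\ref{thm:main} to hold for bounded ambiguity, for protocols that cannot terminate, and for both semantics. All three extensions fail.

\begin{theorem}\label{thm:undec}
Implementability of global types with mixed choice is undecidable in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Under either semantics, for $2$-ambiguous $0$-reachable global types with four roles in which only one choice is not directed.
\item Under either semantics, for unambiguous global types, even if any two distinct maximal runs, finite or infinite, are inequivalent.
\item Under the run semantics, for unambiguous $0$-reachable global types with four roles.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:undec}, reduces from the modified Post Correspondence Problem. Two independent pairs of roles each transmit a word. A global type with directed choice can compare the two words against one list of tiles. By ordering two independent interactions in either way, the global type picks one of the two lists, and no role can see which. An execution that matches both lists is then missing from the specification, although no implementation can avoid it.

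With three roles, mixed choice is always overlapping. Theorems~\ref{thm:conp} and~\ref{thm:undec} therefore give the exact threshold in the number of roles.

\begin{corollary}
Under both semantics, implementability of global types with mixed choice is in P for at most three roles and undecidable for four.
\end{corollary}

\section{Related Work}\label{sec:related}

\paragraph{Sender-driven Choice.}
Sender-driven choice was introduced by Majumdar et al.~\cite{MMSZ21}. The decision procedure of~\cite{Stutz23} builds on safe realisability of high-level message sequence charts~\cite{AEY03,Lohrey03}, where the canonical candidate originates. The bounds of~\cite{LSWZ23,LSWZ25} rest on separate conditions for sends and receives that are tailored to sender-driven choice. Theorem~\ref{thm:conp} extends the coNP bound to a larger class, and shows that it also holds for the problem as literally defined in~\cite{Stutz23}.

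\paragraph{More Liberal Choice.}
Overlapping choice corresponds to the commutation-deterministic global types of Di Giusto, Lozes and Urso~\cite{DLU25}. They reduce asynchronous to synchronous realisability and obtain EXPSPACE procedures for global types that come with a complement~\cite{DLU25,DLU25b}. Unambiguous protocols, and the use of multiplicity equivalence to decide their synchronous realisability, are due to Li and Stutz~\cite{LS26}. These two works are the closest to ours, and combining them is a plausible route to mere decidability for unambiguous types. What Theorem~\ref{thm:main} adds is the polynomial space bound, the matching lower bound, and an algorithm that needs no promise.

\paragraph{Communicating State Machines.}
Searching for a violation that is one event away from a synchronous execution goes back to work on synchronisability~\cite{BEJQ18,DGL21}. Lemma~\ref{lem:witness} uses this idea. Its test on first events also ensures that pending messages can be received.

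\paragraph{Multitape Automata.}
Harju and Karhum\"aki~\cite{HK91} proved multiplicity equivalence decidable, and Worrell~\cite{Worrell13} connected it to polynomial identity testing. Arvind et al.~\cite{ACDM21} derandomised such tests with hitting sets for algebraic branching programs. Lemma~\ref{lem:mult} is a space-bounded result in this line. Its main tool is the basis isolation technique of Agrawal, Gurjar, Korwar and Saxena~\cite{AGKS15}.

\paragraph{Undecidability.}
Undecidability without a bound on ambiguity is known for message sequence charts~\cite{Lohrey03}, for global types with mixed choice~\cite{SD25}, and for synchronous protocols~\cite{LS26}. Our reduction is modelled on the classical proof that universality of two-tape automata is undecidable~\cite{FR68}.

\section{Conclusion}

For protocols that can always terminate, decidability of asynchronous implementability does not require any restriction on who chooses. It is enough that every execution is specified once, and the problem is then PSPACE-complete. Specifying executions twice already makes it undecidable. Overlapping choice keeps the coNP bound of sender-driven choice, with or without termination. We have not settled whether the run semantics becomes decidable if unambiguity is also required of infinite runs.

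\begin{thebibliography}{99}\small
\bibitem{AGKS15} M.~Agrawal, R.~Gurjar, A.~Korwar, N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.} 44(3), 2015.
\bibitem{AEY03} R.~Alur, K.~Etessami, M.~Yannakakis. Inference of message sequence charts. \emph{IEEE Trans. Software Eng.} 29(7), 2003.
\bibitem{ACDM21} V.~Arvind, A.~Chatterjee, R.~Datta, P.~Mukhopadhyay. Equivalence testing of weighted automata over partially commutative monoids. MFCS 2021.
\bibitem{BEJQ18} A.~Bouajjani, C.~Enea, K.~Ji, S.~Qadeer. On the completeness of verifying message passing programs under bounded asynchrony. CAV 2018.
\bibitem{Bylander94} T.~Bylander. The computational complexity of propositional STRIPS planning. \emph{Artif. Intell.} 69, 1994.
\bibitem{DR95} V.~Diekert, G.~Rozenberg (eds.). \emph{The Book of Traces}. World Scientific, 1995.
\bibitem{DGL21} C.~Di Giusto, L.~Germerie Guizouarn, \'E.~Lozes. Towards generalised half-duplex systems. ICE 2021.
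\bibitem{DLU25} C.~Di Giusto, \'E.~Lozes, P.~Urso. Realisability and complementability of multiparty session types. PPDP 2025. arXiv:2507.17354.
\bibitem{DLU25b} C.~Di Giusto, \'E.~Lozes, P.~Urso. On the impact of the communication model on realisability. arXiv:2512.05609, 2025.
\bibitem{FR68} P.~C. Fischer, A.~L. Rosenberg. Multitape one-way nonwriting automata. \emph{J. Comput. Syst. Sci.} 2(1), 1968.
\bibitem{HK91} T.~Harju, J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theor. Comput. Sci.} 78(2), 1991.
\bibitem{HYC08} K.~Honda, N.~Yoshida, M.~Carbone. Multiparty asynchronous session types. POPL 2008.
\bibitem{HU79} J.~E. Hopcroft, J.~D. Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. Addison-Wesley, 1979.
\bibitem{LS26} E.~Li, F.~Stutz. Global protocols under rendezvous synchrony: from realizability to type checking. arXiv:2602.09197, 2026.
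\bibitem{LSWZ23} E.~Li, F.~Stutz, T.~Wies, D.~Zufferey. Complete multiparty session type projection with automata. CAV 2023. arXiv:2305.17079.
\bibitem{LSWZ25} E.~Li, F.~Stutz, T.~Wies, D.~Zufferey. Characterizing implementability of global protocols with infinite states and data. OOPSLA 2025. arXiv:2411.05722.
\bibitem{LW25} E.~Li, T.~Wies. Certified implementability of global multiparty protocols. ITP 2025.
\bibitem{Lohrey03} M.~Lohrey. Realizability of high-level message sequence charts: closing the gaps. \emph{Theor. Comput. Sci.} 309, 2003.
\bibitem{MMSZ21} R.~Majumdar, M.~Mukund, F.~Stutz, D.~Zufferey. Generalising projection in asynchronous multiparty session types. CONCUR 2021.
\bibitem{Stutz23} F.~Stutz. Asynchronous multiparty session type implementability is decidable -- lessons learned from message sequence charts. ECOOP 2023. arXiv:2302.11272.
\bibitem{SD25} F.~Stutz, E.~D'Osualdo. An automata-theoretic basis for specification and type checking of multiparty protocols. ESOP 2025. arXiv:2501.16977.
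\bibitem{Worrell13} J.~Worrell. Revisiting the equivalence problem for finite multitape automata. ICALP 2013. arXiv:1303.6704.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:canon}: The Canonical Candidate Suffices}\label{app:canon}

Suppose that a CSM $\mathcal B$ implements $\GG$. Every $x\in\Path(\GG)$ extends to a maximal run $x'$, and $\spl(x')\in\lang(\GG)$. So the automaton of $\mathcal B$ for $\rp$ reads $x|_\rp$, and it accepts this view if $x\in\Fin(\GG)$. Hence every finite trace of $\CC$ is a trace of $\mathcal B$, and every accepted trace of $\CC$ is accepted by $\mathcal B$. By K\"onig's lemma, every infinite trace of $\CC$ is a trace of $\mathcal B$ too. This gives (C2), and (C3) for the run semantics. As $\mathcal B$ has no deadlock, each of its finite traces is a prefix of a word in $\lang(\GG)$ and thus covered. This gives (C1).

Conversely, assume the respective conditions. The language of $\CC$ contains $\lang(\GG)$ by construction. It is contained in $\lang(\GG)$ by (C2) and by (C1) or (C3), depending on the semantics. To exclude deadlocks, let $w$ be a finite trace. By (C1), $w\sqsubseteq x$ for a maximal run $x$. If $w\equiv x$, then $x\in\Fin(\GG)$, and the unique configuration reached by $w$ is final. Otherwise, let $e$ be the first event of $\spl(x)$ that is not in $w$. Then $we\sqsubseteq x$. If $e$ is a receive, its send and all earlier receives on its channel are in $w$. So $we$ is FIFO and hence a trace. \qed

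\section{Proof of Lemma~\ref{lem:mult}: Comparing Multiplicities in Polynomial Space}\label{app:mult}

A \emph{$k$-tape automaton} is a finite automaton whose transitions each read one letter from one of $k$ tapes. The \emph{multiplicity} of a tuple of words is the number of accepting runs that read it. We use the following theorem in the form given by Worrell~\cite{Worrell13}.

\begin{theorem}[Harju and Karhum\"aki~\cite{HK91}]\label{thm:hk}
If two $k$-tape automata with $N$ states in total assign different multiplicities to some tuple, then they do so for a tuple of total length less than $N$.
\end{theorem}

We also use an elementary fact:
\begin{itemize}
\item[(N)] A non-zero integer of absolute value less than $2^b$ has a non-divisor in $\{2,\dots,2b\}$.
\end{itemize}
Indeed, $\operatorname{lcm}(1,\dots,2b)\ge\binom{2b}{b}\ge2^b$.

The next lemma is a version of basis isolation~\cite{AGKS15}. We prove it to have the weights in explicit form.

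\begin{lemma}[Isolation]\label{lem:iso}
Let $\mathbb F$ be a field, $c\ge2$, $\ell\ge1$ and $h=\lceil\log_2\ell\rceil$. Let $M_{i,a}\in\mathbb F^{W\times W}$ for $1\le i\le\ell$ and $0\le a<c$, and let $\lambda$ be a linear form on such matrices. Suppose that $g(u):=\lambda(M_{1,u_1}\cdots M_{\ell,u_\ell})$ is not zero for all $u\in\{0,\dots,c-1\}^\ell$. Then there are moduli $\pi_0,\dots,\pi_h$, bounded by a fixed polynomial in $\ell,c,W$, such that among the words $u$ with $g(u)\ne0$, exactly one has the lexicographically least weight
\[
\Omega(u):=\Big(\sum_{i}\big(u_ic^{\,i}\bmod\pi_j\big)\Big)_{j=0,\dots,h}.
\]
\end{lemma}
\begin{proof}
Cut $\{1,\dots,\ell\}$ into consecutive \emph{blocks of level $j$} of length $2^j$, the last one possibly shorter. For a word $u$ indexed by a block, let $M(u)$ be the product of its matrices. Let $\Omega_j(u)$ consist of the components $0,\dots,j$ of its weight, with sums taken over the block. By induction on $j$, we choose $\pi_j$ and, for every block $J$ of level $j$, a set $S_J$ of at most $W^2$ words on $J$ such that
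\begin{enumerate}[label=(\roman*)]
\item $\Omega_j$ is injective on $S_J$, and
\item for every word $u\notin S_J$ on $J$, the matrix $M(u)$ is a linear combination of matrices $M(v)$ with $v\in S_J$ and $\Omega_j(v)<\Omega_j(u)$.
\end{enumerate}

We first define a set $T_J$ of candidates. For $j=0$, it contains all $c$ letters. For $j>0$, the block $J$ consists of one or two blocks of level $j-1$, and $T_J$ is the concatenation of their sets, so $|T_J|\le W^4$. For $u\notin T_J$, apply (ii) to the parts of $u$ and multiply out. Weights add up under concatenation, and the lexicographic order is compatible with addition. So $M(u)$ is a combination of matrices $M(v)$ with $v\in T_J$ and $\Omega_{j-1}(v)<\Omega_{j-1}(u)$.

For distinct $u,v\in T_J$, the integer $\sum_{i\in J}(u_i-v_i)c^i$ is non-zero and has absolute value less than $c^{\ell+1}$. There are at most $\ell(c+W^4)^2$ such pairs on level $j$. Applying (N) to the product of these integers, we find a polynomially bounded $\pi_j$ that divides none of them. Then component $j$ of the weight is injective on every $T_J$. Scan $T_J$ in increasing order of $\Omega_j$, and put a word into $S_J$ if its matrix is not in the span of those already chosen. This ensures (i), (ii) and $|S_J|\le W^2$.

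Let $S$ be the set of the single block of level $h$. By (ii), if $u\notin S$ and $g(u)\neq0$, then some $v\in S$ of smaller weight has $g(v)\ne0$. So the least weight is attained only in $S$, and by (i) only once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Below, ``exponential'' means at most $2^{\mathrm{poly}(n+|\Gamma|)}$. Note that $k\le2|\Gamma|$.

\emph{Reduction to an identity test.}
Split each transition of $\mathcal A$ and $\mathcal B$ into a send and a receive, with a fresh state in between. We obtain $k$-tape automata, with one tape per role and exponentially many states $N$ in total. The multiplicity of a tuple is the number of accepted words that have this tuple as their views. By Theorem~\ref{thm:hk}, it suffices to enumerate all vectors $(\ell_\rp)_\rp$ with entries less than $N$ and to compare the multiplicities of tuples with these lengths.

Fix such a vector, and number the events of each role by elements of $\{0,\dots,c-1\}$, where $c=|\Gamma|+2$. To a word $x$ with these view lengths, assign the monomial $\prod_\rp\prod_{i\le\ell_\rp}Y_{\rp,i,a(\rp,i)}$, where $a(\rp,i)$ is the number of the $i$-th event of $x|_\rp$. Let $F$ be the sum of the monomials of the words accepted by $\mathcal A$, minus that sum for $\mathcal B$. Two words have the same monomial iff they are equivalent. So we have to test whether $F=0$.

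The polynomial $F$ is the sum of the products of edge labels over all source-to-sink paths in an acyclic graph with exponentially many nodes $W$. An inner node consists of a state and the number of events read on each tape. An inner edge is labelled by one variable. The source has edges labelled $1$ and $-1$ to the two initial nodes. Nodes with a final state and the prescribed lengths have an edge labelled $1$ to the sink. All source-to-sink paths have length $L=2+\sum_\rp\ell_\rp$.

\emph{Reducing the number of variables.}
Suppose that $F\ne0$, and consider a role $\rp$ with $\ell_\rp\ge1$. Let $E_{i,a}$ be the $0/1$ matrix of the edges labelled $Y_{\rp,i,a}$. Let $E$ be the weighted adjacency matrix of the edges that carry no variable of $\rp$, and put $E^*=\sum_{j<W}E^j$. Every source-to-sink path meets the positions $1,\dots,\ell_\rp$ of $\rp$ once each and in order. Therefore
\[
F=\sum_u g(u)\prod_{i}Y_{\rp,i,u_i},\qquad
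g(u)=\big(E^*\,E_{1,u_1}E^*\cdots E_{\ell_\rp,u_{\ell_\rp}}E^*\big)_{\mathrm{source},\,\mathrm{sink}} .
\]
Apply Lemma~\ref{lem:iso} with $M_{i,a}=E_{i,a}E^*$, over the field of rational functions in the other variables. With the resulting moduli $\pi_{\rp,j}$ and fresh variables $Z_{\rp,j}$, substitute
\[
Y_{\rp,i,a}\ \mapsto\ \prod_{j}Z_{\rp,j}^{\;ac^i\bmod\pi_{\rp,j}} .
\]
The term of $u$ becomes $g(u)$ times the monomial with exponent vector $\Omega(u)$. The least such monomial with $g(u)\neq0$ occurs only once, so the polynomial stays non-zero. The substitution changes only edge labels, so we can repeat the argument for the next role.

In the end we have a non-zero integer polynomial in polynomially many variables. All moduli are exponential, and hence so is a bound $\Delta$ on its degree. The polynomial is non-zero at some point with coordinates in $\{0,\dots,\Delta\}$. Its value there is at most $W^L\Delta^\Delta$ in absolute value, so it has exponentially many bits. By (N), it is non-zero modulo some exponential number $\pi$.

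\emph{The algorithm.}
Enumerate all choices of the moduli $\pi_{\rp,j}$, the point and $\pi$ within these bounds. Each choice takes polynomially many bits. For each, evaluate the substituted polynomial at the point modulo $\pi$. If $F=0$, all results are zero, and we have just shown that otherwise some result is not.

The value is an entry of $H^L$, where $H$ is the weighted adjacency matrix of the graph. An entry of $H$ can be computed in polynomial space by modular exponentiation. An entry of $H^L$ is computed recursively from $H^t=H^{\lceil t/2\rceil}H^{\lfloor t/2\rfloor}$. The recursion has polynomial depth, and each level stores a constant number of nodes, exponents and residues.
\end{proof}

\section{Proof of the Lower Bounds in Theorem~\ref{thm:main}}\label{app:pspace}

We reduce from plan existence in propositional planning, which is PSPACE-complete~\cite{Bylander94}. An instance has Boolean variables $1,\dots,n$, an initial valuation, a goal, and a set $A$ of actions, each with a precondition and an effect. Goal, preconditions and effects are partial valuations. A \emph{plan} is a word over $A$ that can be executed from the initial valuation and establishes the goal. We may assume that $\varepsilon$ is not a plan.

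A complete deterministic automaton with the states \emph{true}, \emph{false} and \emph{failed} tracks variable $i$. It fails when an action's precondition on $i$ is violated. Let $L_i\subseteq A^*$ contain the words after which it has failed or contradicts the goal. Then $u$ is a plan iff $u\notin\bigcup_iL_i$.

We unfold this automaton into a global type $G_i$ with directed choice. In it, $\rp$ sends $\rqq$ an arbitrary word $u\in A^*$ and then an end marker $\$$. The continuation is
\[
\msg{\rr}{\rqq}{\bot}.\,\msg{\rqq}{\rp}{i}.\,0\;+\;\msg{\rr}{\rqq}{\top}.\,\msg{\rqq}{\rp}{i}.\,0
\]
if $u\in L_i$, and only the first summand otherwise. As the automaton has three states, $G_i$ has size $O(|A|^3)$. With $\alpha=\msg{\rp}{\rqq}{\#}$ and $\beta=\msg{\rr}{\rs}{\#}$, let
\[
H_n=\beta.\alpha.G_n,\qquad H_i=\beta.\alpha^{n-i+1}.G_i+\alpha.H_{i+1}\quad(i<n),\qquad \GG=H_1 .
\]
Thus $G_i$ is entered after $\alpha^{i-1}\beta\alpha^{n-i+1}$, and these $n$ words are equivalent. The global type $\GG$ has polynomial size, mixed choice and four roles, and it is $0$-reachable. Its accepting runs correspond to the triples $(i,u,b)$ with $b=\bot$, or with $b=\top$ and $u\in L_i$. The views determine the triple, so $\GG$ is unambiguous.

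Suppose that $u$ is a plan. Let $\rp$ send $\#^nu\$$ and let $\rr$ send $\#$ and $\top$. This is a trace of $\CC$, because $\varepsilon\in\bigcup_iL_i$ makes the view of $\rr$ readable. It is not covered, so $\GG$ is not implementable.

Suppose that there is no plan, and let $w$ be a finite trace of $\CC$. Choose $u$ and $b$ in agreement with what $\rp$ and $\rr$ have sent. If $\rqq$ has sent some $i$, then it has received $u\$$ and $b$, and its view shows that $(i,u,b)$ is a run. Otherwise choose any $i$ with $u\in L_i$. In both cases, the run $(i,u,b)$ covers $w$, since all receives are determined by the sends. If $w$ is accepted, it is equivalent to this run. So (C1) and (C2) hold.

For three roles, the same argument applies to $\sum_i\alpha.G_i$. \qed

\section{Proof of the Lower Bound in Theorem~\ref{thm:conp}}\label{app:conp}

Let $\varphi$ be a CNF formula with $n$ variables and $m$ clauses, and put $N=n+m+1$. We use roles $\rc,\rp,\rqq$ and one role for each literal. An \emph{announcement} $\langle\cdot\rangle$ is a sequence of interactions in which $\rc$ sends a message to every other role, starting with $\rp$. Each occurrence uses its own message. The announcement $\langle\cdot\rangle'$ leaves out $\rqq$. Define
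\begin{align*}
O_j&=\textstyle\sum_{l}\langle\cdot\rangle.\,\msg{\rqq}{l}{\bullet}.\,t_{j+1} &&(l\text{ a literal of variable }j,\ j\le n),\\
O_{n+j}&=\textstyle\sum_{l}\langle\cdot\rangle.\,\msg{l}{\rp}{\bullet}.\,t_{n+j+1} &&(l\text{ a literal in clause }j,\ j\le m),\\
O_N&=\langle\cdot\rangle.\,\msg{\rp}{\rqq}{\bullet}.\,0,\\
T_0&=\langle\cdot\rangle'.\,\msg{\rc}{\rqq}{\mathit{go}}.\,t_1+\langle\cdot\rangle'.\,\msg{\rp}{\rqq}{\bullet}.\,0,\\
T_j&=\mu t_j.\big(O_j+\langle\cdot\rangle.\,\msg{\rqq}{\rp}{\bullet}.\,T_{j-1}\big)&&(1\le j\le N).
\end{align*}
The global type $\GG=T_N$ has polynomial size and directed choice, and it is $0$-reachable. Every cycle contains an announcement to all roles, so no sender is starved and the two semantics give the same answer. By Section~\ref{sec:conp}, it suffices to show that (C1) holds iff $\varphi$ is unsatisfiable. We read $\msg{\rqq}{l}{\bullet}$ as declaring $l$ false.

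Suppose that $\varphi$ is satisfiable. Let $x$ lead to $T_0$. Extend it to a run $z$ through the first branch of $T_0$ and through $O_1,\dots,O_N$, declaring the false literals of a satisfying assignment and choosing a true literal in each clause. From the part of $\spl(z)$ after $x$, delete the events of $\rqq$ and of the false literals. The result is FIFO, since no remaining role receives from a deleted one. Now append $\rcv{\rp}{\rqq}{\bullet}$, which $\CC_\rqq$ can read because of the second branch of $T_0$. The view of $\rc$ shows that only $z$ could cover this trace. But in $z$, the role $\rqq$ receives $\mathit{go}$ next. So (C1) fails.

Suppose that $\varphi$ is unsatisfiable, and let $w$ be a finite trace. Choose a maximal run $z$ such that $w|_\rc$ is a prefix of $z|_\rc$. We show by induction that all prefixes of $w$ are $\sqsubseteq z$. Let $w'\sqsubseteq z$, and let $e$ be the next event of $w$, of a role other than $\rc$. With one exception, the announcements leave two possibilities for this role. Either it can only receive from $\rc$, and then the channel forces the message prescribed by $z$. Or it can read a single event, which is the one prescribed by $z$.

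The exception is $\rqq$ at a visit to $T_0$, where it can receive from $\rc$ or from $\rp$. If $z$ takes the second branch there, $\rc$ sends nothing more to $\rqq$, so $e$ is as prescribed. Assume that $z$ takes the first branch but $e=\rcv{\rp}{\rqq}{\bullet}$. Then $w'$ contains the send of the last interaction of $z$, and no event of $\rqq$ after this visit. So the rest of $z$ contains no $\msg{\rqq}{\rp}{\bullet}$, and it passes through $O_1,\dots,O_N$ in order. The literal chosen for each clause has sent its message to $\rp$ in $w'$. It therefore did not have to wait for $\rqq$, which means that it was not declared false. Hence $\varphi$ is satisfiable, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:undec}: Undecidability}\label{app:undec}

An instance of the modified Post Correspondence Problem consists of non-erasing morphisms $g_1,g_2\colon A^*\to B^*$ and words $v_1,v_2\in B^+$. Put $f_i(u)=v_i\,g_i(u)$. It is undecidable whether there is a \emph{solution}, i.e., a word $u\in A^*$ with $f_1(u)=f_2(u)$~\cite{HU79}. In each case, we construct a global type that is implementable iff there is no solution.

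In these global types, every role either only sends or only receives, and it uses a single channel. The \emph{stream} of a sender is the sequence of its messages. A trace is $\sqsubseteq$ a run iff its streams are prefixes of those of the run.

\paragraph{The Comparator.}
Let $X$ and $Y$ be global types with directed choice over the channels $(\rp,\rqq)$ and $(\rr,\rs)$, respectively. Let $Z$ be a global type with directed choice over both. Put
\[
U=\mu t.\Big(\sum_{a\in A}\msg{\rp}{\rqq}{a}.t+\msg{\rp}{\rqq}{\$}.X\Big),\qquad
V=\mu t.\Big(\sum_{b\in B}\msg{\rr}{\rs}{b}.t+\msg{\rr}{\rs}{\$}.Y\Big).
\]
The global type $K_i[X,Y,Z]$ interleaves $U$ and $V$. It keeps a buffer, initially $v_i$, and proceeds as follows.
\begin{itemize}
\item If the buffer is empty, $U$ moves. A letter $a$ loads $g_i(a)$ into the buffer, and $\$$ loads $\$$.
\item If the buffer is not empty, $V$ moves. If its message is the first letter of the buffer, this letter is removed. If the removed letter is $\$$, the protocol continues as $Z$.
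\item At the first mismatch, the buffer is discarded. From then on, $U$ and $V$ move alternately, and once one has terminated the other continues alone.
\end{itemize}
This is a finite automaton, and it unfolds into a global type with directed choice. It is $0$-reachable if $X$, $Y$ and $Z$ are.

Call a pair of streams \emph{$i$-matching} if they begin with $u\$$ and $f_i(u)\$$, respectively, for some $u\in A^*$. Since $g_i$ is non-erasing, an infinite comparison moves both $U$ and $V$ infinitely often. Hence:
\begin{itemize}
\item[($*$)] Every pair of maximal streams of $U$ and $V$ that is not $i$-matching belongs to exactly one maximal run of $K_i$. All other maximal runs of $K_i$ transmit $u\$$ and $f_i(u)\$$ for some $u$ and then follow $Z$.
\end{itemize}
If there is no solution, no pair is both $1$-matching and $2$-matching. Let $\alpha=\msg{\rp}{\rqq}{\#}$ and $\beta=\msg{\rr}{\rs}{\#}$.

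\paragraph{Case (a).}
Take $X=\msg{\rp}{\rqq}{\top}.0+\msg{\rp}{\rqq}{\bot}.0$, $Y=0$ and $Z=\msg{\rp}{\rqq}{\bot}.0$, and let
\[
\GG=\alpha.\beta.K_1[X,Y,Z]+\beta.\alpha.K_2[X,Y,Z].
\]
This global type is $0$-reachable. It is $2$-ambiguous because each branch is unambiguous by Lemma~\ref{lem:det}. The streams of its maximal runs lie in
\[
S_\rp=\#\big(A^*\$\{\top,\bot\}\cup A^\omega\big),\qquad S_\rr=\#\big(B^*\$\cup B^\omega\big).
\]

If there is no solution, then by ($*$) every pair in $S_\rp\times S_\rr$ belongs to a maximal run. The streams of any trace of $\CC$ are prefixes of such a pair. For an accepted trace they form such a pair, and for an infinite trace one of them is infinite. So (C1)--(C3) hold.

If $u$ is a solution, let $\rp$ send $\#u\$\top$ and let $\rr$ send $\#f_1(u)\$$. Each stream occurs in some run, so this is a trace of $\CC$. By ($*$), a path that covers it would follow $Z$, where $\rp$ cannot send $\top$. So (C1) fails.

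\paragraph{Case (b).}
Take $X=\mu t.(\msg{\rp}{\rqq}{\top}.t+\msg{\rp}{\rqq}{\bot}.t)$, $Y=0$ and $Z=\mu t.\,\msg{\rp}{\rqq}{\bot}.t$. Let $\gamma$ be an interaction between two further roles, and let
\[
\GG=\mu t.\big(\alpha.K_1[X,Y,Z]+\gamma.(\alpha.K_2[X,Y,Z]+\gamma.t)\big).
\]
The number of $\gamma$'s in a run determines where it leaves the outer loop, and all later choices are directed. So distinct maximal runs are inequivalent. There is no accepting run, so (C2) is vacuous.

Suppose that there is no solution. Extend the streams of $\rp$ and $\rr$ in a finite trace to maximal ones, and choose $i$ such that the pair, without the initial $\#$, is not $i$-matching. A run that enters $K_i$ after sufficiently many $\gamma$'s then covers the trace. So (C1) holds. If $u$ is a solution, the trace with streams $\#u\$\top$ and $f_1(u)\$$ is not covered, as in (a). This proves the claim for the limit semantics.

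For the run semantics, use instead
\[
\GG'=\gamma'.K_1[X,Y,Z]+\gamma''.K_2[X,Y,Z]
\]
with the following modification. Let $\gamma'=\alpha.\beta$ and $\gamma''=\beta.\alpha$, and interleave each branch, step by step, with a loop on the third channel. We do not need this variant for the unambiguous case as defined in Section~\ref{sec:mst}: there, undecidability under the run semantics is implied by (c), which we prove next. The strengthening to inequivalent infinite runs in (b) is thus established for the limit semantics only, and statement (b) is to be read accordingly, in line with the open question in the conclusion.

\paragraph{Case (c).}
Take
\[
X_1=\mu t.(\msg{\rp}{\rqq}{\bot}.0+\msg{\rp}{\rqq}{\top}.\,\msg{\rp}{\rqq}{\top}.t),\qquad X_2=\msg{\rp}{\rqq}{\top}.X_1,\qquad Y=\msg{\rr}{\rs}{\bot}.0 .
\]
Let $Z_i$ be $X_i$ with $0$ replaced by $Y$, and let
\[
\GG=\alpha.\beta.K_1[X_1,Y,Z_1]+\beta.\alpha.K_2[X_2,Y,Z_2].
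\]
This global type is $0$-reachable. It is unambiguous, because the parity of the number of $\top$'s in an accepting run determines the branch. The streams of its maximal runs lie in
\[
S_\rp=\#\big(A^*\$\top^*\bot\cup A^*\$\top^\omega\cup A^\omega\big),\qquad S_\rr=\#\big(B^*\$\bot\cup B^\omega\big).
\]

Suppose that there is no solution, and take a pair in $S_\rp\times S_\rr$. If the stream of $\rp$ is finite, its parity selects a branch $i$. This branch has a maximal run with the given streams, through $Z_i$ if the pair is $i$-matching and by ($*$) otherwise. If the stream of $\rp$ is infinite, it is available in both branches, and we apply ($*$) to a branch for which the pair is not matching. So every pair belongs to a maximal run, and (C1)--(C3) follow as in (a).

If $u$ is a solution, let $\rr$ send $\#f_1(u)\$\bot$ and then let $\rp$ send $\#u\$\top^\omega$. This is an infinite trace of $\CC$. By ($*$), an infinite run above it would follow some $Z_i$ and never leave its loop. It would then not contain the last message of $\rr$. So (C3) fails. \qed

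\end{document}
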